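\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Vecchia Gaussian processes: optimal rates on arbitrary designs\\ and the minimal number of parents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
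\maketitle

\begin{abstract}
A Vecchia Gaussian process conditions each location on a few parents in a directed acyclic graph (DAG). Szabo and Zhu showed that a bounded number of parents can give minimax posterior contraction for Mat\'ern priors. Their theorem needs a norming condition and a stability condition, which they verified together for regular grids in dimensions one and two.

We remove all such conditions. For every design in $[0,1]^d$ and every Mat\'ern smoothness $\alpha$, we construct a DAG with at most $\binom{\lfloor\alpha\rfloor+d}{d}$ parents per vertex whose posterior contracts over $C^\beta$ at the rate $n^{-\beta/(2\beta+d)}$. There is no logarithmic loss, the range of $\beta$ extends beyond $\alpha$, and a hyperprior makes the procedure adaptive. The DAG is perfect, so the posterior can be computed exactly in linear time. Among perfect DAGs, the number of parents is optimal for the prior mass condition, and optimal within a factor of two for contraction itself. General DAGs behave differently: on grids, $\max(2,\lceil d/2\rceil)$ parents suffice for every $\beta$. For grids in dimensions two, three and four, the minimal number of parents is exactly one if $\beta\le1$ and exactly two if $\beta>1$.
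\end{abstract}

\section{Introduction}
\subsection{Background and related work}
Exact regression with a Gaussian process (GP) prior costs $O(n^3)$ operations. The Vecchia approximation \cite{vecchia,datta,KG} orders the locations and retains, in the conditional law of each one, only a small set of predecessors. The result is again a GP. Much of its theory measures the distance to the original, or mother, process and lets the parent sets grow with $n$; see for example \cite{SKO}.

Szabo and Zhu \cite{SZ} studied the Vecchia GP as a prior in its own right. They asked two questions, which we paraphrase.
\begin{itemize}
\item \textbf{Q1} How few parents are compatible with optimal inference?
\item \textbf{Q2} Which parents should be used?
\end{itemize}
Their Theorems 3 and 4 give minimax contraction over $C^\beta$, $\beta\le\alpha$, with $\binom{\ua+d}{d}$ parents. Here $\ua$ is the largest integer below $\alpha$, and a factor $\log n$ is lost when $\alpha$ is an integer. There are two hypotheses. The parent sets must be norming sets for polynomials with a uniform constant, and a quantity $\vartheta_n$, the norm of repeated polynomial interpolation along the DAG, must stay bounded. They check the second hypothesis, partly numerically, for grids with $d=1$, $\alpha\le100$ and with $d=2$, $\alpha\le17$. They conjecture that it holds more widely and leave general designs open. No lower bound for Q1 is given.

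We know of no later work that removes these hypotheses. Rates for rescaled Mat\'ern priors are obtained in \cite{FB}, for their spatially distributed versions in \cite{SHV}, and for banded covariance approximations with growing neighbourhoods in \cite{KSS}. Posterior consistency for a tree-structured GP is proved in \cite{MM}. Our DAG is closest to the multi-resolution and hierarchical Vecchia approximations \cite{MRA,JK}. These also place knots in a recursive partition, but they condition on the knots of all ancestor cells, so their parent sets grow with the depth.

\subsection{Our contributions}
\subsubsection{Probabilistic properties}
We arrange the design points in a binary tree by a pivoting rule, and let each point depend on its $m$ nearest ancestors. Polynomials are then reproduced with bounded weights \emph{at the design points}, even when no norming set exists. Moreover, each point together with its parents has exactly the law of the mother process, and kriging along a branch is a composition of orthogonal projections. These two facts control repeated interpolation for every design. We never need bounds on kriging weights or lower bounds on conditional variances.

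\subsubsection{Statistical properties}
Theorems \ref{thm:rate} and \ref{thm:adapt} answer Q2. They give the minimax rate, with oracle and with hierarchical tuning, for every design, dimension and smoothness. Our DAG differs from that of \cite{SZ}. Proposition \ref{prop:theta} shows that their hypothesis on $\vartheta_n$ can fail for their own construction on a grid.

Theorems \ref{thm:lower} and \ref{thm:few} address Q1. The count $\binom{\ub+d}{d}$ is essentially necessary for perfect DAGs. For unrestricted DAGs on a grid, the number of parents need not grow with $\beta$ at all, and Corollary \ref{cor:Q1} determines it for $d=2,3,4$. For $d\ge5$ a gap remains in general; see Section \ref{sec:disc}.

\subsection{Notation}
Let $\mathcal P_\ell$ be the space of polynomials on $\R^d$ of degree at most $\ell$, and put $\ub=\lceil\beta\rceil-1$. Let $C^\beta_1$ be the unit ball of functions on $[0,1]^d$ whose derivatives up to order $\ub$ are bounded and whose derivatives of order $\ub$ are $(\beta-\ub)$-H\"older. A function $f$ is identified with the vector $(f(X_i))_{i\le n}$. The Euclidean norm is $\|\cdot\|$, and $\|f\|_{2,n}^2=\|f\|^2/n$. We write
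\[
\eps_n=n^{-\beta/(2\beta+d)},\qquad N_n=n\eps_n^2=n^{d/(2\beta+d)},\qquad h_k=2^{-k/d}.
\]
The rate $\eps_n$ is minimax for regular designs \cite{stone}. Constants in $\lesssim$ and $\asymp$ may depend on $\alpha,\beta,d$ and on constants named in the hypotheses. They never depend on $n$, the design, the scaling parameters or $f_0\in C_1^\beta$.

\subsection{Organization of the paper}
Section \ref{sec:model} sets up the model and Section \ref{sec:dag} builds the DAG. Section \ref{sec:prob} contains the probabilistic results and Section \ref{sec:bnp} the statistical ones. Section \ref{sec:disc} describes what remains open. The proofs follow in the Supplementary Material, in the order of the statements.

\section{Vecchia approximations of Gaussian processes}\label{sec:model}
\subsection{Gaussian process regression}
We observe $Y_i=f_0(X_i)+\varepsilon_i$, $i\le n$, with independent Gaussian errors. The error variance is taken as known and normalized to one. The points $X_i\in[0,1]^d$ are deterministic and may be repeated; $\X_n$ is the set of distinct ones. Suppose that the prior $\Pi$ on $(f(X_i))_i$ is $\mathcal N(0,\Sigma)$, and put $S=\Sigma(I+\Sigma)^{-1}$. The posterior is $\mathcal N(SY,S)$, so its risk is
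\begin{equation}\label{eq:risk}
\risk(f_0):=\E_{f_0}\int\|f-f_0\|_{2,n}^2\,d\Pi(f\mid Y)=\frac{\|(I-S)f_0\|^2+\tr S+\tr S^2}{n}.
\end{equation}
If $\risk(f_0)\lesssim\eps^2$, then $\E_{f_0}\Pi(\|f-f_0\|_{2,n}>M_n\eps\mid Y)\to0$ for every $M_n\to\infty$. Conversely, $f-f_0$ is Gaussian under the joint law of the data and a posterior draw, so its median norm is comparable to $\risk(f_0)^{1/2}$. Lower bounds on $\risk$ are therefore lower bounds on the contraction rate.

We also use
\begin{equation}\label{eq:Psi}
\Psi(f_0):=-2\log\int e^{-\|f-f_0\|^2/2}\,d\Pi(f)=f_0^T(I+\Sigma)^{-1}f_0+\log\det(I+\Sigma).
\end{equation}
This quantity measures the \emph{prior mass condition}
\begin{equation}\label{eq:mass}
\Pi(\|f-f_0\|_{2,n}\le\eps)\ge e^{-n\eps^2},
\end{equation}
on which the general contraction theory \cite{vdVvZ,GvdV} and the proofs in \cite{SZ} rest. Indeed, \eqref{eq:mass} implies $\Psi(f_0)\le3n\eps^2$. Conversely, if $t=n\eps^2/2\ge\max(\Psi(f_0),1)$, then the left side of \eqref{eq:mass} is at least $e^{-t/2}-e^{-t}\ge e^{-2t}$.

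\subsection{Vecchia Gaussian processes}
The mother process $Z$ is the Mat\'ern process of smoothness $\alpha$, with variance $s^2$ and argument rescaled by $\tau$. Put $\lambda=s\tau^\alpha$. The covariance and the norm of the reproducing kernel Hilbert space $\HH$ are
\begin{equation}\label{eq:matern}
K(x,y)=c\lambda^2\!\int\frac{e^{i\langle x-y,\xi\rangle}\,d\xi}{(\tau^2+\|\xi\|^2)^{\alpha+d/2}},\qquad
\|g\|_\HH^2=\frac{c'}{\lambda^{2}}\int|\hat g(\xi)|^2(\tau^2+\|\xi\|^2)^{\alpha+d/2}d\xi,
\end{equation}
where $c,c'$ depend on $\alpha,d$. For a finite set $A$ let $G_Ag(x)=K_{x,A}K_{A,A}^{-1}g|_A$ be the kriging interpolant, and let $\sigma_A(x)^2=\var(Z_x\mid Z_A)$. On $\HH$, the operator $G_A$ is the orthogonal projection onto the span of $K(\cdot,a)$, $a\in A$. By the Cauchy--Schwarz inequality (see \cite[Chapter 11]{wendland}),
\begin{equation}\label{eq:power}
|g(x)-G_Ag(x)|\le\sigma_A(x)\|g\|_\HH.
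\end{equation}

Given a DAG on $\X_n$ and independent standard normal variables $e_x$, the Vecchia GP is
\begin{equation}\label{eq:vecchia}
\hat Z_x=\sum_{y\in\pa(x)}b_{xy}\hat Z_y+\sigma_xe_x,
\end{equation}
where the $b_{xy}$ are the weights of $G_{\pa(x)}$ at $x$ and $\sigma_x=\sigma_{\pa(x)}(x)>0$. Values off the design play no role below. Write $\|u\|_{\hat\HH}^2=\sum_{x\in\X_n}\sigma_x^{-2}(u(x)-\sum_yb_{xy}u(y))^2$. The ridge regression identity gives
\begin{equation}\label{eq:ridge}
\|(I-S)f_0\|^2\le f_0^T(I+\Sigma)^{-1}f_0=\min_{u:\X_n\to\R}\big\{\|f_0-u\|^2+\|u\|_{\hat\HH}^2\big\}.
\end{equation}

A DAG is \emph{perfect} if any two parents of a vertex are joined by an edge \cite{lauritzen}. In that case, eliminating vertices in reverse order factorizes the posterior precision without fill-in. With at most $m$ parents, the posterior mean, an exact posterior draw and the marginal likelihood each cost $O(nm^3)$ operations.

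\section{Pivoted tree DAGs}\label{sec:dag}
\subsection{Building the DAG}
Put $\ell=\lfloor\alpha\rfloor$ and $m=\dim\mathcal P_\ell=\binom{\ell+d}{d}$. For non-integer $\alpha$ this is the cardinality used in \cite{SZ}; for integer $\alpha$ see Remark \ref{rem:int}.

Cells are indexed by binary words $v$. Let $Q_\emptyset=[0,1]^d$, and partition $Q_v$ into $Q_{v0}$ and $Q_{v1}$ by halving coordinate number $1+(|v|\bmod d)$. Each node $v$ carries a set $R_v\subset\X_n\cap Q_v$ of unused points and a list $(c_1,\dots,c_m)$ of functions on $R_v$. At the root, $R_\emptyset=\X_n$ and the list consists of the monomials of degree at most $\ell$. If $R_v$ is empty, the node is discarded. Otherwise:
\begin{enumerate}
\item Choose a \emph{pivot} $x_v\in R_v$ that maximizes $|c_1|$.
\item Put $t=c_1/c_1(x_v)$, or $t=0$ if $c_1$ vanishes on $R_v$.
\item For $j=0,1$, give the child $vj$ the set $R_{vj}=(R_v\setminus\{x_v\})\cap Q_{vj}$ and the list
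\[
\big(c_2-c_2(x_v)\,t,\ \dots,\ c_m-c_m(x_v)\,t,\ t\big).
\]
\end{enumerate}
Every point of $\X_n$ is the pivot of exactly one node. Its parent set $W_v=\pa(x_v)$ consists of the pivots of the $\min(m,|v|)$ nearest strict ancestors of $v$. We call this the \emph{pivoted tree DAG}. It is clearly perfect, and it does not depend on $\tau$, $s$ or $\beta$.

Steps 1--3 are the exchange step of Gaussian elimination with partial pivoting, which also underlies discrete Leja points \cite{BDSV}. Here the oldest point is exchanged at each split. If distinct points are at least $\Delta\le1$ apart, the tree has depth $O(\log(2/\Delta))$ and is built in $O(mn\log(2/\Delta))$ operations.

\begin{lemma}\label{lem:pivot}
For every node $v$, the set $W_v\cup R_v$ has diameter $\lesssim h_{|v|}$. If $|v|\ge m$ and $x\in R_v$, there are weights $(c_w)_{w\in W_v}$ with $\sum_w|c_w|<2^m$ such that $p(x)=\sum_wc_wp(w)$ for all $p\in\mathcal P_\ell$.
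\end{lemma}

\subsection{Comparison with layered norming DAGs}
On the grid with $(2^r+1)^d$ points and for $1<\alpha\le2$, the DAG of \cite[Section 3.3]{SZ} is as follows. Layer $j$ consists of the points of the grid of mesh $2^{-j}$ that are not in the grid of mesh $2^{-(j-1)}$. The parents of such a point are its nearest point $z$ in the coarser grid, and the $d$ points obtained by moving one coordinate of $z$ to the second nearest coarse value. Ties may be broken arbitrarily. The quantity $\vartheta_n$ is the largest supremum-norm of a product of consecutive layerwise affine interpolation operators.

\begin{proposition}\label{prop:theta}
If ties are broken towards the smaller coordinate, then $\vartheta_n\ge|1-d/2|^r$. In particular, $\vartheta_n$ grows as a power of $n$ for $d\ge5$.
\end{proposition}

\section{Probabilistic properties}\label{sec:prob}
In this section $\hat Z$ is the Vecchia GP on the pivoted tree DAG of an arbitrary design. We abbreviate $G_v=G_{W_v}$, $\sigma_v=\sigma_{W_v}$ and $C_v=W_v\cup\{x_v\}$. The effective dimension of the prior is
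\[
N=N(\tau,s)=(ns^2\tau^{2\alpha})^{d/(2\alpha+d)}.
\]

\subsection{Conditional distribution and recursive interpolation}
Part (i) of the next lemma is a standard property of decomposable models \cite{lauritzen}.

\begin{lemma}\label{lem:cond}
{\rm(i)} For every node $v$, the vectors $\hat Z_{C_v}$ and $Z_{C_v}$ have the same law.

{\rm(ii)} If $|v|\ge m$ and $x\in R_v$, then $\sigma_v(x)\lesssim\lambda h_{|v|}^\alpha$.
\end{lemma}

The following lemma takes the place of the hypothesis on $\vartheta_n$.

\begin{lemma}\label{lem:rec}
Let $|v|=k\ge m$ and $x\in R_v$.

{\rm(i)} $\var(\hat Z_x-G_v\hat Z(x))\lesssim\lambda^2h_k^{2\alpha}$.

{\rm(ii)} Suppose that $u:\X_n\to\R$ satisfies $u(x_w)=G_wu(x_w)$ whenever $|w|\ge k$. If $g\in\HH$ equals $u$ on $W_v$, then $|u(x)-g(x)|\lesssim\lambda h_k^\alpha\|g\|_\HH$.
\end{lemma}

\subsection{Spectrum and small ball probability}
\begin{theorem}\label{thm:spec}
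The eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $\Sigma$ satisfy $\sum_i\mu_i=ns^2$ and
\[
\mu_i\lesssim(N/i)^{1+2\alpha/d}\qquad(i\ge2^{m+1}).
\]
If $N\ge1$, then $\tr S\lesssim N$ and $\Psi(0)=\log\det(I+\Sigma)\lesssim N+\log(1+ns^2)$.
\end{theorem}

For adaptation we need to compare different scalings.

\begin{lemma}\label{lem:compare}
There is $c>0$ with the following property. If $s\tau^\alpha\le s'\tau'^\alpha$ and $|\log(\tau/\tau')|\le c/\sqrt n$, then $\Sigma^{\tau,s}\preceq2\Sigma^{\tau',s'}$ in the positive semidefinite order.
\end{lemma}

\subsection{Decentering}
Conditional variances can be arbitrarily small on a clustered design. We avoid dividing by them by extending functions from finite sets to elements of $\HH$.

\begin{lemma}\label{lem:ext}
Let $A$ be finite and $0<\rho\le1/\tau$. Suppose that $F$ is smooth and that $|\partial^aF|\le B\rho^{-|a|}$ on the $\rho$-neighbourhood of $A$ for all $|a|\le\lceil\alpha+d/2\rceil$. Then some $g\in\HH$ equals $F$ on $A$ and has $\|g\|_\HH\le CB\lambda^{-1}\rho^{-\alpha}$, where $C$ depends only on $\alpha$, $d$ and $|A|$.
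\end{lemma}

Put $\omega=s$ if $\beta\le\alpha$, and $\omega=s\min(1,\tau)^{\ub}$ if $\beta>\alpha$.

\begin{lemma}[Decentering]\label{lem:dec}
If $0<\beta<\alpha+d/2$, $f_0\in C_1^\beta$ and $N\ge1$, then
\[
f_0^T(I+\Sigma)^{-1}f_0\lesssim nN^{-2\beta/d}+\omega^{-2}N.
\]
\end{lemma}

\section{Bayesian nonparametrics}\label{sec:bnp}
\subsection{Posterior contraction rates}
\begin{theorem}\label{thm:rate}
Let $d\ge1$, $\alpha>0$ and $0<\beta<\alpha+d/2$. For every design in $[0,1]^d$ and all $\tau,s$ with $N\ge1$, the Vecchia GP on the pivoted tree DAG satisfies
\[
\sup_{f_0\in C_1^\beta}\risk(f_0)\lesssim N^{-2\beta/d}+(1+\omega^{-2})\frac Nn.
\]
\end{theorem}

For $\beta\le\alpha$, this is the square of the rate in \cite[Theorem 3]{SZ} with the logarithm and the factors depending on $\vartheta_n$ deleted. Call $\beta>0$ \emph{admissible} if
\[
\beta\le\lceil\alpha\rceil\quad\text{and}\quad\beta<\alpha+d/2.
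\]
Every $\beta\le\alpha$ is admissible. Put $\tau_n=n^{-1/(2(\alpha-\ua))}$.

\begin{corollary}\label{cor:rate}
If $\beta$ is admissible, $s\tau^\alpha\asymp n^{(\alpha-\beta)/(2\beta+d)}$ and $\omega\gtrsim1$, then $\sup_{C^\beta_1}\risk\lesssim\eps_n^2$. One may take $\tau=\tau_n$, and for $\beta\le\alpha$ one may instead take $\tau=1$ or $s=1$. With $\tau=\tau_n$ we also have $\sup_{C_1^\beta}\Psi\lesssim N_n$.

In particular, for every $\beta>0$ and every design, $\binom{\ub+d}{d}$ parents suffice for contraction at the rate $\eps_n$, and for \eqref{eq:mass} with $\eps\asymp\eps_n$.
\end{corollary}

\begin{remark}\label{rem:int}
For integer $\alpha$ we used one more polynomial degree than \cite{SZ}. If we take $\ell=\alpha-1$ instead, the integral in the proof of Lemma \ref{lem:cond}(ii) gains a factor $\log(e+1/(\tau h_{|v|}))$. The same proofs then give Theorem \ref{thm:rate} with an extra factor $\log(e+N/\tau)$, and hence the rate $\eps_n\sqrt{\log n}$. The last assertion of Corollary \ref{cor:rate} uses non-integer $\alpha$, so it loses no logarithm even for integer $\beta$.
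\end{remark}

\subsection{Adaptation with hierarchical Bayes}
Now draw $(\tau,s)$ from a hyperprior $\pi_n$, keeping the DAG fixed.

\begin{condition}\label{cond:hyper}
There is $C_0>0$, and for every $A>0$ there is $B\ge1$, such that for large $n$
\begin{align*}
\pi_n\big(N_n\le N\le2N_n,\ \omega\ge1,\ |\log\tau|\le N_n\big)&\ge e^{-C_0N_n},\\
\pi_n\big(N>BN_n\ \text{ or }\ |\log\tau|>BN_n\big)&\le e^{-AN_n}.
\end{align*}
\end{condition}

\begin{theorem}\label{thm:adapt}
Let $\beta$ be admissible and let Condition \ref{cond:hyper} hold. Then there is a constant $M$ such that, uniformly over all designs and all $f_0\in C_1^\beta$,
\[
\E_{f_0}\Pi\big(\|f-f_0\|_{2,n}>M\eps_n\mid Y\big)\to0.
\]
\end{theorem}

\begin{corollary}\label{cor:adapt}
Let $N-1$ have the standard exponential distribution. Fix $\tau=\tau_n$ and determine $s$ from $N$. Then the posterior contracts at the rate $\eps_n$ for every admissible $\beta$. If instead $s=1$ and $\tau$ is determined from $N$, the same holds for every $\beta\le\alpha$.
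\end{corollary}

The second choice has the same exponential decay as the hyperprior in \cite[Corollary 2]{SZ}.

\subsection{The minimal number of parents}
We first consider perfect DAGs. The lower bound holds for all regression coefficients and innovation variances, whether or not they come from a Mat\'ern kernel.

\begin{theorem}\label{thm:lower}
Let $\beta>0$, $c_0>0$ and $D=\binom{\ub+d}{d}$. There is $\eta=\eta(\beta,d)>0$ such that the following holds for large $n$. Take $n$ design points with mutual distances at least $c_0n^{-1/d}$. Take any prior of the form \eqref{eq:vecchia}, with arbitrary $b_{xy}\in\R$ and $\sigma_x>0$, on a perfect DAG with at most $q$ parents per vertex.
\begin{itemize}
\item[(a)] If $2q<D$, then $\sup_{C_1^\beta}\risk\ge n^\eta\eps_n^2$.
\item[(b)] If $q<D$, then $\sup_{C_1^\beta}\Psi\ge n^\eta N_n$.
\end{itemize}
\end{theorem}

Combine this with Corollary \ref{cor:rate}. Among perfect DAGs on such designs, the least number of parents for which \eqref{eq:mass} can hold over $C_1^\beta$ at the minimax rate is exactly $D$. The least number for minimax contraction lies between $D/2$ and $D$. Without perfectness the answer is very different.

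\begin{theorem}\label{thm:few}
Let the design be the grid $\{0,\delta,2\delta,\dots,1\}^d$. Let $\beta>0$, let $q\ge\max\{2,\beta d/(2\beta+d)\}$ be an integer, and let $\alpha>q-1$. For each such grid there are a DAG with at most $q$ parents per vertex and scalings $\tau,s$ for which the Vecchia Mat\'ern GP has $\sup_{C_1^\beta}\risk\lesssim\eps_n^2$.
\end{theorem}

Let $m^*(\beta,d)$ be the least number of parents with which a Vecchia Mat\'ern GP, for a suitable DAG and suitable $\alpha,\tau,s$, attains $\sup_{C_1^\beta}\risk\lesssim\eps_n^2$ on the grids.

\begin{corollary}\label{cor:Q1}
We always have $m^*(\beta,d)\le\max(2,\lceil d/2\rceil)$. For $d\in\{2,3,4\}$,
\[
m^*(\beta,d)=\begin{cases}1,&\beta\le1,\\2,&\beta>1.\end{cases}
\]
Also $m^*(\beta,d)=1$ for all $d$ if $\beta\le1$, and $m^*(\beta,1)=2$ if $\beta>2$.
\end{corollary}

\section{Discussion}\label{sec:disc}
\subsection{Scope of the results}
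The pivoted tree DAG needs no regularity of the design and no knowledge of $\beta$. It has no smoothness constraint across cell boundaries, so it may show the edge effects reported for hierarchical approximations in \cite{JK}. Our bounds concern the empirical $L_2$ norm and a known noise variance, and their constants grow quickly with $m$.

Theorem \ref{thm:few} is an existence result. Its DAG depends on $\beta$, and its scalings are taken close to a degenerate limit. It determines what is possible in Q1, but we do not propose it as an algorithm.

\subsection{Open cases}
We have not determined $m^*(\beta,d)$ when $d\ge5$ and $\beta>2d/(d-4)$. There it lies between $2$ and $\lceil\beta d/(2\beta+d)\rceil$. For $d=1$ and $1<\beta\le2$, our results leave the values $1$ and $2$. We also do not decide whether the factor two in Theorem \ref{thm:lower}(a) is needed.

\appendix
\section*{Supplementary Material}

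\section{Proofs for Section \ref{sec:dag}}
\subsection{Proof of Lemma \ref{lem:pivot}}
The set $W_v\cup R_v$ lies in the ancestor cell of depth $\max(|v|-m,0)$. This gives the diameter bound.

Attach to each node a list $(\phi_1,\dots,\phi_m)$ of linear functionals on $\mathcal P_\ell$. At the root, take the coefficients in the monomial basis. For the children of $v$, take $(\phi_2,\dots,\phi_m,\delta_{x_v})$, where $\delta_x$ is evaluation at $x$. We claim that on $R_v$
\[
p=\sum_{i=1}^m\phi_i(p)\,c_i\quad(p\in\mathcal P_\ell),\qquad|c_i|\le2^{m-i}.
\]
Both statements hold at the root. Suppose that they hold at $v$. Since $c_1=c_1(x_v)t$ on $R_v$,
\[
\sum_{i\ge2}\phi_i(p)\big(c_i-c_i(x_v)t\big)+p(x_v)t=\sum_{i\ge2}\phi_i(p)c_i+\phi_1(p)c_1(x_v)t=p.
\]
Moreover $|t|\le1$, and $|c_{i+1}-c_{i+1}(x_v)t|\le2\cdot2^{m-i-1}$. So both statements pass to the children. When $|v|\ge m$, the functionals are the evaluations at the points of $W_v$. \qed

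\subsection{Proof of Proposition \ref{prop:theta}}
Start with the value $1$ at the origin and $0$ at the other vertices of the cube. Let $u$ be the result of interpolating layer by layer. If a point lies on the face $\{x[i]=1\}$, then so does every parent with nonzero weight. By induction, $u$ vanishes on these $d$ faces.

Put $y_j=(1-2^{-j})(1,\dots,1)$. The parents of $y_j$ are $y_{j-1}$ and the $d$ points obtained from $y_{j-1}$ by setting one coordinate to $1$. Their affine weights are $1-d/2$ and $1/2,\dots,1/2$. Hence $u(y_j)=(1-d/2)u(y_{j-1})$, and $u(y_r)=(1-d/2)^r$. \qed

\section{Proofs for Section \ref{sec:prob}}
\subsection{Proof of Lemma \ref{lem:cond}}
(i) The claim holds at the root. If $v'$ is a child of $v$, then $W_{v'}\subset C_v$, so $\hat Z_{W_{v'}}$ has the mother law by induction. By \eqref{eq:vecchia}, the conditional law of $\hat Z_{x_{v'}}$ given $\hat Z_{W_{v'}}$ is also that of the mother.

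(ii) Let $h=h_{|v|}$ and $\mu=\delta_x-\sum_wc_w\delta_w$, with the weights of Lemma \ref{lem:pivot}. This measure annihilates $\mathcal P_\ell$, has bounded total variation, and has support of diameter $\lesssim h$. Taylor's formula gives $|\hat\mu(\xi)|\lesssim\min(1,h\|\xi\|)^{\ell+1}$. Kriging minimizes the error variance among linear predictors, so \eqref{eq:matern} gives
\[
\sigma_v(x)^2\le\var\Big(\int Z\,d\mu\Big)\lesssim\lambda^2\int\frac{\min(1,h\|\xi\|)^{2\ell+2}}{(\tau^2+\|\xi\|^2)^{\alpha+d/2}}\,d\xi\lesssim\lambda^2h^{2\alpha}.
\]
In the last step we dropped $\tau^2$ and used $0<\alpha<\ell+1$. \qed

\subsection{Proof of Lemma \ref{lem:rec}}
Let $v=v_k,v_{k+1},\dots,v_r$ be the branch leading to the node with pivot $x$. Then $x\in R_{v_j}$ for each $j$, and Lemma \ref{lem:cond}(ii) gives
\begin{equation}\label{eq:geom}
\sum_{j=k}^r\sigma_{v_j}(x)\lesssim\lambda h_k^\alpha.
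\end{equation}

(i) Write
\[
\hat Z_x-G_v\hat Z(x)=\big[\hat Z_x-G_{v_r}\hat Z(x)\big]+\sum_{j=k}^{r-1}\big[G_{v_{j+1}}\hat Z(x)-G_{v_j}\hat Z(x)\big].
\]
The first bracket has standard deviation $\sigma_{v_r}(x)$. The $j$th bracket in the sum depends only on $\hat Z_{C_{v_j}}$. By Lemma \ref{lem:cond}(i), it has the same law as $G_{v_{j+1}}Z(x)-G_{v_j}Z(x)$. This is a difference of two kriging errors for $Z_x$, so its standard deviation is at most $\sigma_{v_j}(x)+\sigma_{v_{j+1}}(x)$. Now use the triangle inequality and \eqref{eq:geom}.

(ii) Put $g_{k-1}=g$ and $g_j=G_{v_j}g_{j-1}$. These are orthogonal projections, so $\|g_j\|_\HH\le\|g\|_\HH$. We claim that $u=g_j$ on $C_{v_j}$ for $k\le j\le r$. Indeed, $u=g_{j-1}$ on $W_{v_j}$, by assumption if $j=k$ and by induction otherwise. Hence $G_{v_j}u=g_j$, and this function equals $u$ both on $W_{v_j}$ and at $x_{v_j}$. In particular $u(x)=g_r(x)$. By \eqref{eq:power}, $|g_j(x)-g_{j-1}(x)|\le\sigma_{v_j}(x)\|g\|_\HH$. Sum over $j$ and use \eqref{eq:geom}. \qed

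\subsection{Proof of Theorem \ref{thm:spec}}
Each $\hat Z_x$ has variance $s^2$ by Lemma \ref{lem:cond}(i), which gives the trace. Fix $k\ge m$. Define $\tilde Z_x=\hat Z_x$ at pivots of depth less than $k$, and $\tilde Z_x=G_v\hat Z(x)$ for $x\in R_v$ with $|v|=k$. The vector $\tilde Z$ is a linear function of fewer than $2^k$ coordinates of $\hat Z$. By Lemma \ref{lem:rec}(i),
\[
\sum_{i\ge2^k}\mu_i\le\E\|\hat Z-\tilde Z\|^2\lesssim n\lambda^22^{-2\alpha k/d}.
\]
For $2^{k+1}\le i<2^{k+2}$, the left side is at least $2^k\mu_i$. Since $n\lambda^2=N^{1+2\alpha/d}$, the eigenvalue bound follows. Finally, sum $\min(1,\mu_i)$ and $\log(1+\mu_i)$ over $i$, using $\mu_i\le ns^2$ for $i<2^{m+1}$. \qed

\subsection{Proof of Lemma \ref{lem:compare}}
Since $\Sigma^{\tau,s}$ is proportional to $s^2$, we may assume that $s\tau^\alpha=s'\tau'^\alpha$. Put $\eta=|\log(\tau/\tau')|\le1$. The ratio of the two spectral densities in \eqref{eq:matern} lies between $e^{-(2\alpha+d)\eta}$ and $e^{(2\alpha+d)\eta}$. The generalized eigenvalues of the two mother covariance matrices on any finite set therefore lie in the same interval. So the Kullback--Leibler divergence between the mother laws on a set $C_v$ is $\lesssim\eta^2$.

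By the chain rule, the divergence between the two Vecchia laws is a sum over $v$ of expected conditional divergences. By Lemma \ref{lem:cond}(i), each term is at most the divergence between the mother laws on $C_v$. The total is thus $\lesssim n\eta^2$.

The total also equals $\frac12\sum_i(r_i-1-\log r_i)$, where the $r_i$ are the generalized eigenvalues of the two Vecchia covariance matrices on $\X_n$. For small $c$ this forces $r_i\le2$ for all $i$. Repeating coordinates preserves the resulting matrix inequality. \qed

\subsection{Proof of Lemma \ref{lem:ext}}
Fix a smooth $\psi$ supported in the unit ball, with $\psi(0)=1$. Put
\[
g=F\cdot\Big(1-\prod_{y\in A}\big(1-\psi((\cdot-y)/\rho)\big)\Big).
\]
Then $g=F$ on $A$, the support of $g$ has volume at most $C\rho^d$, and $|\partial^ag|\le CB\rho^{-|a|}$ for $|a|\le r:=\lceil\alpha+d/2\rceil$. Since $\tau\le1/\rho$,
\[
(\tau^2+\|\xi\|^2)^{\alpha+d/2}\le\rho^{-2\alpha-d}(1+\rho^2\|\xi\|^2)^r.
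\]
Plancherel's theorem and \eqref{eq:matern} give $\|g\|_\HH^2\le C\lambda^{-2}\rho^{-2\alpha-d}B^2\rho^d$. \qed

\subsection{Proof of Lemma \ref{lem:dec}}
Extend $f_0$ to $\R^d$ with H\"older norm $\lesssim1$. Fix a smooth compactly supported kernel with integral one whose moments of orders $1,\dots,\ub$ vanish. Let $f_j^*$ be the convolution of $f_0$ with this kernel at bandwidth $h_j$. Then $\|f_j^*\|_{C^\beta}\lesssim1$ and $\|f_j^*-f_0\|_\infty\lesssim h_j^\beta$. For each fixed multi-index $a$,
\[
\|\partial^a(f^*_j-f^*_{j-1})\|_\infty\lesssim h_j^{\beta-|a|},\qquad\text{and}\qquad\|\partial^af_j^*\|_\infty\lesssim h_j^{\beta-|a|}\ \text{ if }|a|>\ub.
\]
Take $k=m+\lceil\log_2N\rceil$. Then $2^k\asymp N$ and $n\lambda^2h_k^{2\alpha}\asymp N$.

\textbf{Step 1.} Let $j\le k$, and let $A\subset[0,1]^d$ have at most $m+1$ points and diameter $\lesssim h_j$. We show that some $g_A\in\HH$ equals $f_k^*$ on $A$ and satisfies
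\begin{equation}\label{eq:local}
\|g_A\|_\HH\lesssim\omega^{-1}+\lambda^{-1}\sum_{i=j}^kh_i^{\beta-\alpha}.
\end{equation}
Let $T$ be the Taylor polynomial of $f_j^*$ of degree $\ub$ at a point of $A$. Its coefficients are bounded. Write $f_k^*=T+\sum_{i=j}^kF_i$, where $F_j=f_j^*-T$ and $F_i=f^*_i-f^*_{i-1}$ for $i>j$.

On the $h_i$-neighbourhood of $A$ we have $|\partial^aF_i|\lesssim h_i^{\beta-|a|}$. Apply Lemma \ref{lem:ext} with $\rho=\min(h_i,1/\tau)$ and $B\asymp h_i^\beta$. It extends $F_i|_A$ with norm $\lesssim\lambda^{-1}h_i^{\beta-\alpha}+s^{-1}h_i^\beta$. Note that $\sum_ih_i^\beta\lesssim1$ and $s^{-1}\le\omega^{-1}$.

It remains to extend $T|_A$. If $\beta\le\alpha$, take $\rho=\min(1,1/\tau)$ and $B\asymp1$. The norm is $\lesssim\lambda^{-1}+s^{-1}\le\lambda^{-1}h_k^{\beta-\alpha}+\omega^{-1}$. If $\beta>\alpha$, take $\rho=1/\tau$ and $B\asymp\min(1,\tau)^{-\ub}$. The norm is $\lesssim\omega^{-1}$. Adding the extensions proves \eqref{eq:local}.

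\textbf{Step 2.} Define $u(x_v)=f_k^*(x_v)$ for $|v|<k$, and recursively $u(x_v)=G_vu(x_v)$ for $|v|\ge k$. Only nodes with $|v|<k$ contribute to $\|u\|^2_{\hat\HH}$. For such a node, $u=g_{C_v}$ on $C_v$, so by \eqref{eq:power} its contribution is at most $\|g_{C_v}\|^2_\HH$. There are at most $2^j$ nodes of depth $j$. With $r=k-j$, the bound \eqref{eq:local} gives
\[
\|u\|_{\hat\HH}^2\lesssim2^k\omega^{-2}+2^k\lambda^{-2}h_k^{2(\beta-\alpha)}\sum_{r\ge1}(r+1)^2\,2^{-r(1-2\max(\beta-\alpha,0)/d)}\lesssim\omega^{-2}N+nh_k^{2\beta}.
\]
The series converges because $\beta<\alpha+d/2$.

\textbf{Step 3.} Let $x\in R_v$ with $|v|=k$. Apply Step 1 with $A=W_v\cup\{x\}$ and $j=k$, and then Lemma \ref{lem:rec}(ii). This gives
\[
|u(x)-f_k^*(x)|\lesssim\lambda h_k^\alpha\omega^{-1}+h_k^\beta.
\]
At all other design points $u=f_k^*$. Hence $\|u-f_0\|^2\lesssim\omega^{-2}N+nh_k^{2\beta}$. Insert $u$ in \eqref{eq:ridge} and use $h_k\asymp N^{-1/d}$. \qed

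\section{Proofs for Section \ref{sec:bnp}}
\subsection{Proofs of Theorem \ref{thm:rate} and Corollary \ref{cor:rate}}
The theorem follows from \eqref{eq:risk}, \eqref{eq:ridge}, Lemma \ref{lem:dec} and $\tr S^2\le\tr S\lesssim N$.

The scaling in the corollary means that $N\asymp N_n$. If $\beta\le\alpha$, then $\lambda\gtrsim1$, so $\omega\gtrsim1$ for either $\tau=1$ or $s=1$. Now let $\tau=\tau_n$ and let $\beta$ be admissible, so that $\ub\le\ua$. Whenever $N\ge1$, we have $\lambda\ge n^{-1/2}$, and hence
\begin{equation}\label{eq:omega}
\omega\ge s\tau_n^{\ua}=\lambda\tau_n^{\ua-\alpha}=\lambda\sqrt n\ge1.
\end{equation}
Here $\log s\lesssim\log n$, so Theorem \ref{thm:spec} and Lemma \ref{lem:dec} also give $\Psi(f_0)\lesssim N_n$. For the last assertion choose $\alpha\in(\ub+\frac12,\ub+1)$. Then $\beta$ is admissible and $\ell=\ub$. \qed

\subsection{Proofs of Theorem \ref{thm:adapt} and Corollary \ref{cor:adapt}}
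We follow the testing method of \cite{GvdV}. A subscript $\theta=(\tau,s)$ refers to the prior with fixed scalings. The likelihood ratio is $L(f)=\exp(\|\varepsilon\|^2/2-\|Y-f\|^2/2)$.

\textbf{The denominator.} Let $\Theta_n$ be the first event in Condition \ref{cond:hyper}. On $\Theta_n$ we have $\log s\lesssim N_n$. So $\Psi_\theta(f_0)\lesssim N_n$, by Theorem \ref{thm:spec} and Lemma \ref{lem:dec}. Put $a_\theta=(I+\Sigma_\theta)^{-1}f_0$, and note that $\|a_\theta\|^2\le\Psi_\theta(f_0)$. By \eqref{eq:Psi},
\[
\log\int L\,d\Pi_\theta=\tfrac12\|\varepsilon\|^2-\tfrac12\Psi_\theta(f_0+\varepsilon)\ge-\tfrac12\Psi_\theta(f_0)-\langle\varepsilon,a_\theta\rangle.
\]
Apply Jensen's inequality to $\pi_n$ conditioned on $\Theta_n$. It gives $\log\int L\,d\Pi\ge-CN_n-\langle\varepsilon,a\rangle$, for a deterministic vector $a$ with $\|a\|^2\lesssim N_n$. Hence there is $C_1$ such that $\int L\,d\Pi\ge e^{-C_1N_n}$ with probability tending to one.

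\textbf{The sieve.} Take $A=C_1+1$ in Condition \ref{cond:hyper}, with the corresponding $B$. Let $\Theta_n'=\{N\le BN_n,\ |\log\tau|\le BN_n\}$. Cover the range of $\log\tau$ by a net of mesh $c/\sqrt n$, and at each net point choose $s$ so that $N=BN_n$. This gives $J\lesssim\sqrt nN_n$ covariance matrices $\Sigma_1,\dots,\Sigma_J$. By Lemma \ref{lem:compare}, each $\theta\in\Theta'_n$ has an index $j$ with $\Sigma_\theta\preceq2\Sigma_j$.

Let $P_j$ be the orthogonal projection onto the span of $f_0$ and the leading $\lceil BN_n\rceil+2^{m+1}$ eigenvectors of $\Sigma_j$. By Theorem \ref{thm:spec}, the covariance of $(I-P_j)f$ under $\Pi_\theta$ has operator norm $\lesssim1$ and trace $\lesssim BN_n$. Put $r=M\sqrt{N_n}$. For large $M$, the Chernoff bound gives
\[
\Pi_\theta\big(\|(I-P_j)f\|>r/2\big)\le e^{-AN_n}.
\]

\textbf{The test.} Let $\mathcal A$ be the event $\max_j\|P_j(Y-f_0)\|\le r/4$. Each $\|P_j\varepsilon\|^2$ is chi-squared with $\lesssim BN_n$ degrees of freedom, and $\log J=o(N_n)$. So $\Pr_{f_0}(\mathcal A)\to1$ for large $M$. Suppose that $\|f-f_0\|>r$ and $\|(I-P_j)f\|\le r/2$ for some $j$. Then $\|P_j(f-f_0)\|>3r/4$, and for large $M$
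\[
{\Pr}_f(\mathcal A)\le\Pr(\|P_j\varepsilon\|>r/2)\le e^{-AN_n}.
\]
Adding the mass of the complement of $\Theta'_n$, we obtain
\[
\E_{f_0}\Big[1_{\mathcal A}\int_{\|f-f_0\|>r}L\,d\Pi\Big]=\int_{\|f-f_0\|>r}{\Pr}_f(\mathcal A)\,d\Pi(f)\le3e^{-(C_1+1)N_n}.
\]
Dividing by the lower bound on the denominator proves the theorem.

In the corollary, $\pi_n(N_n\le N\le2N_n)\gtrsim e^{-N_n}$ and $\pi_n(N>BN_n)\le e^{1-BN_n}$. In both cases $|\log\tau|\lesssim\log n+\log N$. Finally, $\omega\ge1$ by \eqref{eq:omega} in the first case, and $\omega=1$ in the second. So Condition \ref{cond:hyper} holds. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We cut the DAG into pieces with small boundaries. On most pieces, an accurate prior would approximate $C_1^\beta$ by a space of dimension less than $D$. The following lemma rules this out. Put $\eta_0=\beta/(\beta+d)$.

\begin{lemma}\label{lem:width}
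There is $\gamma=\gamma(\beta,d)\in(0,1)$ with the following property. Let the design be as in Theorem \ref{thm:lower}, let $c_1>0$, and let $t$ be large with $t^{1+\eta_0}\le n$. Then there is a random function $F\in C_1^\beta$ such that
\[
\E\dist(F|_P,V)^2\gtrsim|P|\,t^{-2\beta(1-\gamma)/d}
\]
for every $P\subset\X_n$ with $|P|\ge c_1n/t$ and every subspace $V\subset\R^P$ of dimension less than $D$.
\end{lemma}

\begin{proof}
Put $l=\ub$, $h=t^{-1/d}$ and $\delta=n^{-1/d}\le h^{1+\eta_0}$. Choose $\gamma>0$ so that $\gamma dl<\eta_0$ and $l(1+\gamma d)\le\beta(1-\gamma)$. Partition $[0,1]^d$ into cubes $Q$ of side $\rho\asymp h^{1-\gamma}$. Let $\psi_Q$ be rescaled translates of one smooth bump, with $0\le\psi_Q\le1$, with $\psi_Q=1$ on $Q$, and with support in the interior of the tripled cube $3Q$. With independent random signs $\zeta$, put
\[
F=c\Big(\sum_{|a|\le l}\zeta_ax^a+\rho^\beta\sum_Q\zeta_Q\psi_Q\Big).
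\]
For small $c$, we have $F\in C_1^\beta$. The covariance of $F|_P$ is $c^2(\Lambda_1+\Lambda_2)$, with one term for each sum. It suffices to show that, for one of the two matrices, the eigenvalues from the $D$th onwards have sum $\gtrsim|P|\rho^{2\beta}$.

Suppose first that every cube contains at most $|P|/(2D9^d)$ points of $P$. Bounded overlap gives $\|\Lambda_2\|_{\rm op}\le\rho^{2\beta}|P|/(2D)$, while $\tr\Lambda_2\ge\rho^{2\beta}|P|$. This proves the claim in this case.

Otherwise some cube $Q$ has $|P\cap Q|\gtrsim|P|\gtrsim nh^d$. If $l=0$, then $D=1$ and $\Lambda_1$ has the eigenvalue $|P|$. So let $l\ge1$. We use the inequality of Brudnyi and Ganzburg \cite{BG}: for a convex body $\Omega\subset\R^d$, a measurable set $E\subset\Omega$ and $p\in\mathcal P_l$,
\[
\sup_\Omega|p|\le\big(4d\,{\rm vol}(\Omega)/{\rm vol}(E)\big)^l\sup_E|p|.
\]
Let $p\in\mathcal P_l$ have $\sup_{3Q}|p|=1$. Its Lipschitz constant on $3Q$ is $\lesssim1/\rho$. The balls of radius $c_0\delta/2$ around the points of $P\cap Q$ are disjoint and lie in $3Q$. Hence, for $y>0$,
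\[
\#\{x\in P\cap Q:|p(x)|\le y\}\lesssim n\,{\rm vol}\{x\in3Q:|p(x)|\le y+C\delta/\rho\}\lesssim n\rho^d(y+C\delta/\rho)^{1/l}.
\]
Take $y=c'h^{\gamma dl}$ with $c'$ small. Since $\delta/\rho=o(y)$, the count is at most $|P\cap Q|/2$. So $\sum_{x\in P}p(x)^2\gtrsim|P|h^{2\gamma dl}$. For any $p\in\mathcal P_l$, the norm of its coefficient vector is $\lesssim\rho^{-l}\sup_{3Q}|p|$. It follows that the $D$th eigenvalue of $\Lambda_1$ is $\gtrsim|P|h^{2\gamma dl}\rho^{2l}\gtrsim|P|\rho^{2\beta}$.
\end{proof}

Put $t=n^\eta N_n$, where $\eta\le\beta/(2\beta+d)$ will be chosen later. Then $t^{1+\eta_0}\le n$. Suppose for a contradiction that $n\sup\risk\le t$ in case (a), or $\sup\Psi\le t$ in case (b). Put $\nu=\lfloor n/(16t)\rfloor$.

\textbf{Step 1: a partition.} Fix a topological order, and let $x^-$ be the last parent of $x$. For vertices without parents, let $x^-$ be an added dummy root. The map $x\mapsto x^-$ defines a rooted tree. Perfectness gives $\pa(x)\subset\{x^-\}\cup\pa(x^-)$. By iteration we obtain:
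\begin{itemize}
\item[($*$)] If $y\in\pa(x)$, then $y$ is a tree ancestor of $x$. Moreover $y\in\pa(z)$ for every $z\ne y$ on the tree path from $x$ to $y$.
\end{itemize}
Working upwards from the leaves, mark a vertex if more than $\nu$ vertices of its subtree are not yet in the subtree of a marked vertex. Mark the root as well. Then close the marked set under lowest common ancestors, a standard device for tree decompositions \cite{FLMS}, which at most doubles its size. There are now $\lesssim n/\nu$ marked vertices.

Each component $U$ of unmarked vertices has at most $\nu$ elements and a top vertex $v$, with $v^-$ marked. There is at most one marked vertex $w$ with $w^-\in U$, since the lowest common ancestor of two such vertices would lie in $U$. Put $\partial^+=\pa(v)$ and $\partial^-=\pa(w)$, with $\partial^-=\emptyset$ if there is no $w$. Call $(v^-,\partial^+,w)$ the type of $U$. Since $\partial^+\subset\{v^-\}\cup\pa(v^-)$, there are $\lesssim n/\nu$ types.

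Merge components of equal type into groups of at most $2\nu$ vertices, with at most one group of each type smaller than $\nu$. This gives groups $U_1,\dots,U_J$ with $J\lesssim n/\nu$, which we list by increasing depth of $v^-$. Let $\mathcal E$ consist of the marked vertices and their parents, so that $|\mathcal E|\lesssim t$. Put $P_j=U_j\setminus\mathcal E$. Two properties hold.
\begin{itemize}
\item[(P1)] Every parent of a vertex of $U_j$ lies in $U_j\cup\partial_j^+$. No vertex of $U_j$ is an ancestor of a vertex in $\partial_j^+$ or in an earlier group.
\item[(P2)] Every vertex outside $P_j$ that is adjacent to $P_j$ lies in $\partial_j^+\cup\partial_j^-$.
\end{itemize}
Property (P1) follows from ($*$) and the ordering of the groups. For (P2), fix a component $U$. Every descendant of a vertex of $U$ that is not in $U$ lies in the subtree of $w$. By ($*$), a vertex of $U$ with a DAG child outside $U$ therefore belongs to $\partial^-\subset\mathcal E$. In particular $U\cap\mathcal E\subset\partial^-$. So a neighbour of $U\setminus\mathcal E$ lies in $U\setminus\mathcal E$, in $\partial^-$, or is a parent outside $U$ and lies in $\partial^+$.

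\textbf{Step 2: small subspaces.} We show that all but at most $2t$ indices $j$ are \emph{good}, in the following sense. There are subspaces $V_j\subset\R^{P_j}$ of dimension less than $D$, not depending on $f_0$, such that
\begin{equation}\label{eq:good}
\sum_{j\text{ good}}\dist(f_0|_{P_j},V_j)^2\le4t\qquad\text{for all }f_0\in C_1^\beta.
\end{equation}

In case (a), write $S=(I+\Phi)^{-1}$ with $\Phi=\Sigma^{-1}$. By perfectness, the off-diagonal entries of $\Phi$ vanish except on edges. Let $B_j$ be the inverse of the $P_j\times P_j$ block of $I+\Phi$. Then $B_j\preceq S_{P_jP_j}$, so $\sum_j\tr B_j\le\tr S\le t$. Call $j$ good if $\|B_j\|_{\rm op}\le1/2$.

Put $g=Sf_0$, so that $(I+\Phi)g=f_0$. By (P2), the vector $g|_{P_j}-B_jf_0|_{P_j}$ is a linear function of the values of $g$ on $\partial_j^+\cup\partial_j^-$. It thus lies in a fixed subspace $V'_j$ of dimension at most $2q<D$. With $V_j=(I-B_j)^{-1}V_j'$, we get
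\[
\dist(f_0|_{P_j},V_j)\le2\|(f_0-g)|_{P_j}\|.
\]
Since $\|f_0-g\|^2\le t$ by \eqref{eq:risk}, this proves \eqref{eq:good}.

In case (b), write $\hat Z=\Gamma e$, and let $\Gamma_j$ be the $U_j\times U_j$ block of $\Gamma$. Let $\tilde Y=\hat Z+\varepsilon$. By (P1), the values of $\tilde Y$ on earlier groups do not involve $e|_{U_j}$. So the conditional covariance of $\tilde Y|_{U_j}$, given those values, is at least $I+\Gamma_j\Gamma_j^T$. Factorizing the determinant of $\cov(\tilde Y)$ into conditional determinants gives
\[
\sum_j\log\det(I+\Gamma_j\Gamma_j^T)\le\log\det(I+\Sigma)\le t.
\]
Call $j$ good if $\|\Gamma_j\|_{\rm op}\le1$. At most $t/\log2\le2t$ indices fail.

By \eqref{eq:ridge}, there is $u=\Gamma z$ with $\|f_0-u\|^2+\|z\|^2\le t$. By (P1), the vector $u|_{U_j}-\Gamma_jz|_{U_j}$ is a linear function of $u|_{\partial^+_j}$. It thus lies in a fixed subspace of dimension at most $q<D$. Let $V_j$ be the restriction of this subspace to $P_j$. For good $j$,
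\[
\dist(f_0|_{P_j},V_j)\le\|(f_0-u)|_{U_j}\|+\|z|_{U_j}\|,
\]
and \eqref{eq:good} follows.

\textbf{Step 3: conclusion.} The groups that are not good contain at most $4t\nu\le n/4$ vertices, and $|\mathcal E|=o(n)$. Since $J\lesssim t$, the sets $P_j$ with fewer than $c_1n/t$ points contain at most $n/8$ vertices in total, if $c_1$ is small. So the good sets with $|P_j|\ge c_1n/t$ contain at least $n/2$ vertices.

Take $f_0=F$ in \eqref{eq:good} and take expectations. Lemma \ref{lem:width} gives $t\gtrsim nt^{-2\beta(1-\gamma)/d}$, that is,
\[
t\gtrsim n^{d/(d+2\beta(1-\gamma))}.
\]
For small $\eta$ and large $n$, this contradicts $t=n^{\eta+d/(d+2\beta)}$. \qed

\subsection{Proofs of Theorem \ref{thm:few} and Corollary \ref{cor:Q1}}
A \emph{gate} on the line is a point $x$ with $q$ distinct parents, all different from $x$. A function $u$ \emph{satisfies} the gate if $u(x)$ is the value at $x$ of the polynomial of degree less than $q$ that interpolates $u$ at the parents. Put $l=\max(\ub,1)$. We first use gates to carry out Neville's extrapolation scheme of degree $l$, storing the intermediate results at a few sacrificed points.

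\textbf{Step 1: a circuit.} We construct a finite sequence of gates with the following properties.
\begin{itemize}
\item The last gate is at $0$. The others are at non-integer rationals that are distinct modulo $1$.
\item Every parent is a negative integer or the location of an earlier gate.
\item If $u$ satisfies the gates and agrees on the negative integers with a polynomial $p$ of degree at most $l$, then $u(0)=p(0)$.
\end{itemize}
Put $a_i=-i$ for $1\le i\le q-1$, and let $v(y)=u[a_1,\dots,a_{q-1},y]$ be the divided difference. We use two kinds of gate.

A \emph{copy} gate at $x$ has parents $a_1,\dots,a_{q-1},y$. It says that $v(x)=v(y)$.

A \emph{mixing} gate at $x$ has parents $a_2,\dots,a_{q-1},y,y'$. It says that the function $z\mapsto u[a_2,\dots,a_{q-1},z]$ is affine on $\{x,y,y'\}$. This function equals $(z-a_1)v(z)$ plus a constant. So the gate says that
\begin{equation}\label{eq:mix}
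v(x)=(1-\theta)v(y)+\theta v(y'),\qquad\text{where}\qquad\frac1{x-a_1}=\frac{1-\theta}{y-a_1}+\frac\theta{y'-a_1}.
\end{equation}

Given two available points $y,y''$ outside $\{a_i\}$ and a rational $\theta\ne0,1$, we can produce the value $(1-\theta)v(y)+\theta v(y'')$ at a new point. To do so, copy $y''$ to a new point $y'$, and mix $y$ and $y'$ at the point $x=\phi(y')$ defined by \eqref{eq:mix}. The map $\phi$ is a nonconstant M\"obius map with rational coefficients. It fixes $y$ and is not the identity, so $\phi(y')-y'$ is nonconstant. On a compact interval without the pole of $\phi$, only finitely many $y'$ therefore make $y'$ or $\phi(y')$ congruent modulo $1$ to an integer, to an earlier point, or to each other. Choose any other rational $y'$ in the interval.

Now let $y_i=-q-i$ for $0\le i\le l$. Neville's recursion is
\[
v_{i,i}=v(y_i),\qquad v_{i,j}=(1-\theta_{ij})v_{i,j-1}+\theta_{ij}v_{i+1,j},\qquad\theta_{ij}=\frac{y_i}{y_i-y_j}\notin\{0,1\}.
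\]
Its output $v_{0,l}$ is the value at $0$ of the polynomial interpolating $v$ at $y_0,\dots,y_l$. Implement each step as above, and finally copy $v_{0,l}$ to $0$. If $u=p$ on the negative integers, the interpolating polynomial is $y\mapsto p[a_1,\dots,a_{q-1},y]$. Hence $v(0)=p[a_1,\dots,a_{q-1},0]$, which means that $u(0)=p(0)$.

\textbf{Step 2: a periodic DAG.} Multiply all locations by a common denominator $L$, and translate the circuit by every multiple of $L$. Each integer then carries at most one gate. Give each remaining integer a gate whose parents are the $q$ nearest multiples of $L$ below it. The resulting graph on $\mathbb Z$ is acyclic: order the circuits from left to right, and put the remaining integers last. Its edges have bounded length.

For a function $p$ on $\mathbb Z$, define $Tp=p$ on $L\mathbb Z$, and compute $Tp$ at the other integers from their gates. Each value $Tp(x)$ is a linear combination, with bounded coefficients, of values of $p$ at bounded distance from $x$. The operator $T$ reproduces polynomials of degree less than $q$. If $p$ is a polynomial of degree at most $l$, then by Step 1 the function $Tp$ satisfies \emph{all} gates, including those on $L\mathbb Z$.

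\textbf{Step 3: the grid.} Scale this graph by $\delta$, and put $h=n^{-1/(2\beta+d)}$. Split $\{0,\delta,\dots,1\}$ into intervals of length $\asymp h$. Delete every gate that has a parent outside its own interval, and call its location a root. Each interval has a bounded number of roots.

A point of the $d$-dimensional grid is a root if all its coordinates are roots. Otherwise, take its last coordinate that is not a root, and define its parents by replacing that coordinate with its $q$ one-dimensional parents. This graph is acyclic, because the sum of the one-dimensional topological ranks decreases from child to parent. Each parent set is collinear with its child, and no edge leaves a product of intervals, which we call a block.

Let $V$ be the space of grid functions that satisfy all gates. Its dimension is the number of roots, so $\dim V\lesssim h^{-d}=N_n$. On each block, $f_0$ is within $Ch^\beta$ of a Taylor polynomial $p\in\mathcal P_{\ub}$ with bounded coefficients. The function $T^{\otimes d}p$ satisfies every gate in the block, as one checks on monomials. Since $T^{\otimes d}$ is local and reproduces $\mathcal P_{q-1}$, Taylor's formula gives $|T^{\otimes d}p-p|\lesssim\delta^q$. Finally, $\delta^q\asymp n^{-q/d}\le\eps_n$ by the assumption on $q$. Therefore
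\begin{equation}\label{eq:V}
\dist(f_0,V)^2+2\dim V\lesssim N_n\qquad\text{for all }f_0\in C_1^\beta.
\end{equation}

\textbf{Step 4: the flat limit.} Fix $n$ and $s$, and let $\tau\to0$. Constants in this step may depend on $n$ and $s$. Choose $\alpha'$ with $q-1<\alpha'<\min(\alpha,q)$. At a vertex $x$ that is not a root, the error functional of the gate annihilates $\mathcal P_{q-1}$. As in Lemma \ref{lem:cond}(ii), after rescaling the frequency,
\[
\sigma_x^2\le C\int\min(1,\tau\|\xi\|)^{2q}(1+\|\xi\|^2)^{-\alpha-d/2}d\xi\le C\tau^{2\alpha'}.
\]
For $p\in\mathcal P_{q-1}$, apply Lemma \ref{lem:ext} with $\rho=1/\tau$ and $B=C\tau^{-(q-1)}$. Together with \eqref{eq:power}, it gives
\[
\Big|p(x)-\sum_yb_{xy}p(y)\Big|\le C\tau^{\alpha'-(q-1)}\to0.
\]
The Vandermonde matrix of $q$ distinct points on a line is invertible. So the kriging weights converge to the weights of the gate. Flat limits of this kind are also used in \cite{SZ}.

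The roots have variance $s^2$. Hence $\Sigma\to s^2\Gamma_0\Gamma_0^T$, where $\Gamma_0$ maps root values to the corresponding element of $V$. If we then let $s\to\infty$, the matrix $S$ tends to the orthogonal projection onto $V$. By \eqref{eq:risk}, $n\risk(f_0)$ tends to the left side of \eqref{eq:V}, uniformly over $C_1^\beta$. Choosing first $s$ large and then $\tau$ small proves Theorem \ref{thm:few}.

For the corollary, note that $\beta d/(2\beta+d)<d/2$, which gives the general upper bound. If $\beta\le1$, one parent suffices by Corollary \ref{cor:rate}. A DAG with at most one parent per vertex is perfect, so Theorem \ref{thm:lower}(a) applies to it. It excludes $q=0$ in all cases, and it excludes $q=1$ whenever $D\ge3$. The latter holds if $d\ge2$ and $\beta>1$, and if $d=1$ and $\beta>2$. \qed

\end{document}
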